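\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\A}{\mathbb A}
\newcommand{\ZF}{\mathbb ZF}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title{Strict homotopy invariance of framed presheaves via affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
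Garkusha and Panin proved that an $\A^1$-invariant quasi-stable
Nisnevich sheaf with framed transfers is strictly $\A^1$-invariant when
the base field is infinite and perfect, with $2$ inverted in
characteristic $2$. We give a short proof of this theorem and of the
accompanying theorem on sheafification. A retraction argument with the
Suslin complex reduces the problem to the cohomology of affine spaces
over fields. There Noether normalization applies, and excision is
needed only on the affine line, where it is given by explicit formulas.
The proof works over every field and with integral coefficients.
\end{abstract}

\keywords{Motivic homotopy theory, framed presheaves, strict homotopy invariance}
\subjclass[2020]{14F42}

\maketitle
\thispagestyle{empty} \pagestyle{plain}
\tableofcontents

\section{Introduction}

Voevodsky's framed correspondences~\cite{V2} play the role for the
stable motivic homotopy category that finite correspondences play for
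motives. Garkusha and Panin built on them the theory of framed
motives~\cite{GP2}. That theory depends on the strict homotopy
invariance theorem~\cite[Theorem~1.1]{GP1}, the framed analogue of a
theorem of Voevodsky~\cite{V1}. The purpose of this paper is to give a
short proof of it.

Let $k$ be a field and $Sm/k$ the category of smooth separated
$k$-schemes of finite type. Write $Fr_n(X,Y)$ for the set of framed
correspondences of level $n$ (see Section~\ref{s:notation}). The group
$\ZF_n(X,Y)$ is generated by this set, subject to the relation that a
correspondence is the sum of its restrictions to the connected
components of its support. The groups $\bigoplus_n\ZF_n(X,Y)$ are the
morphisms of an additive category $\ZF_*(k)$, and a
\emph{$\ZF_*$-presheaf} is an additive contravariant functor $\cc F$
from this category to abelian groups. It is \emph{$\A^1$-invariant} if
$\cc F(X)\to\cc F(\A^1\times X)$ is bijective for all $X$. It is
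\emph{quasi-stable} if the suspension $\sigma\in Fr_1(X,X)$ acts
bijectively on $\cc F(X)$ for all $X$. Radditive framed presheaves, and
in particular framed Nisnevich sheaves, are $\ZF_*$-presheaves
(Lemma~\ref{radditive}).

\begin{thm}[Main]\label{main}
Let $k$ be any field and let $\cc F$ be an $\A^1$-invariant
quasi-stable $\ZF_*$-presheaf. Then for every $i\geq0$ the presheaf
$$X\mapsto H^i_{\nis}(X,\cc F_{\nis})$$
is an $\A^1$-invariant quasi-stable $\ZF_*$-presheaf. In particular
$\cc F_{\nis}$ is $\A^1$-invariant, and a quasi-stable framed Nisnevich
sheaf of abelian groups which is $\A^1$-invariant is strictly so.
\end{thm}

In~\cite{GP1} the field is infinite, it is perfect when $i>0$, and $2$
is inverted in characteristic $2$. The last restriction was removed by
Druzhinin and Panin~\cite{DP}, and finite fields were treated
in~\cite{DK} and~\cite[Appendix~B]{EHKSY}. The most streamlined account
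known to us is that of Bachmann and Elmanto~\cite[\S5]{BE}. It works
over perfect fields and uses tangentially framed correspondences and a
moving lemma. The statement for all fields is due to
Druzhinin~\cite{D}, whose preprint starts from the excision and
sheafification theorems of~\cite{GP1,DP} and adds a theory of
compactified homotopies. With the characteristic inverted,
Garkusha~\cite{G} has recently deduced the imperfect case
from~\cite{GP1}. Thus we claim novelty only for the proof, which uses
no result of these papers.

The classical argument studies a cohomology class on $\A^1\times X$ for
an arbitrary smooth $X$. The class dies outside a closed subset coming
from $X$, and one removes this subset one smooth stratum at a time.
This calls for a perfect field, for \'etale excision on arbitrary
smooth varieties, and for a computation of local cohomology sheaves in
terms of the contraction $\cc F_{-1}$. We replace all of it by three
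observations.
\begin{enumerate}
\item \emph{It suffices to consider affine spaces over fields.} If
their cohomology vanishes in degrees $1,\dots,i$, then
$H^i_{\nis}(-,\cc F_{\nis})$ is a retract of a cohomology presheaf of a
Suslin complex, hence is $\A^1$-invariant (Proposition~\ref{retract}).
\item \emph{On an affine space, excision on a line is enough.} After a
change of variables, a class on $\A^n_K$ dies outside the zeros of a
monic polynomial. Surjective excision on the relative affine line then
shows that it comes from $\A^{n-1}_K$ (Proposition~\ref{affine}).
\item \emph{Excision on a line is explicit.} For the surjective part
the homotopy is the single function~\eqref{formula}. It agrees with the
standard equation of the diagonal modulo the square of the ideal of the
diagonal, so no determinant of a framing has to be corrected. That
correction is the source of the restriction on the characteristic
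in~\cite{GP1}.
\end{enumerate}
We have not found the first observation, or the formulas of
Sections~\ref{s:inj} and~\ref{s:surj}, in the literature.

Several other ideas are borrowed. The use of local injectivity,
excision and transfers on cohomology is Voevodsky's~\cite{V1}. Moving a
section by a pencil of functions on a relative curve is the method
of~\cite{V1,OP,GP1}, and Lemma~\ref{section} condenses homotopies found
in~\cite{GP1}. The induction in Proposition~\ref{affine} is modelled on
the Quillen--Suslin theorem~\cite{Q2}. Its local step concerns supports
which are finite over a henselian base, and so is close to the part
of~\cite{D} that takes place away from infinity. Observation~(1) makes
the part at infinity unnecessary. Lemma~\ref{finite} is Zariski's
argument for base point freeness, as used to contract curves
in~\cite[\S6.7]{BLR}. Section~\ref{s:godement} adapts the Godement
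resolution with transfers of~\cite[Example~6.20]{MVW}.

Beyond standard facts on henselian rings, coherent cohomology and the
Nisnevich topology, we quote only Quillen's form of Noether
normalization (Lemma~\ref{quillen}) and the prism homotopy for the
Suslin complex (Lemma~\ref{prism}).

From now on \emph{the field $k$ is arbitrary}.

\section{Three geometric theorems}\label{s:theorems}

In this section we state the geometric results of the paper and derive
from them the homotopy invariance in degree zero.

\begin{thm}\label{sheaf}
If $\cc F$ is an $\A^1$-invariant quasi-stable $\ZF_*$-presheaf, then
the sheaf $\cc F_{\nis}$ is $\A^1$-invariant.
\end{thm}

A noetherian $k$-scheme is \emph{essentially smooth} if it is a
cofiltered limit of objects of $Sm/k$ along affine \'etale maps.
Examples are the henselizations $X^h_x$ at arbitrary points of
$X\in Sm/k$, and smooth separated schemes of finite type over them. A
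\emph{function field} is a field $k(X)$ with $X\in Sm/k$ connected. We
treat essentially smooth schemes as pro-objects and extend presheaves
to them by colimits. Framed correspondences are finitely presented
data, so transfers extend too, as do $\A^1$-invariance and
quasi-stability. Nisnevich cohomology commutes with these limits.

We write $Z(f)$ for the zero scheme of a function $f$, and
$\cc F(X-Z)/\cc F(X)$ for the cokernel of the restriction map.

\begin{defs}
Let $S$ be affine and essentially smooth. A \emph{curve over $S$} is an
affine scheme $C$ together with an \'etale morphism $t:C\to\A^1_S$. We
also regard $t$ as a function on $C$. Let $Z=Z(g)\subset\A^1_S$ with
$g$ a monic polynomial. The curve $C$ is a \emph{neighbourhood of $Z$}
if $t^{-1}(Z)\to Z$ is an isomorphism. We then identify $t^{-1}(Z)$
with $Z$.
\end{defs}

In the next three theorems $\cc F$ is an $\A^1$-invariant quasi-stable
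$\ZF_*$-presheaf. They are proved in Sections~\ref{s:local},
\ref{s:inj} and~\ref{s:surj}.

\begin{thm}[Henselian injectivity]\label{local}
Let $X\in Sm/k$ be connected. If $a\in\cc F(X)$ vanishes on a non-empty
open subset, then it vanishes on $X^h_x$ for every $x\in X$.
\end{thm}

\begin{thm}[Injective excision on the line]\label{inj}
Let $K$ be an infinite function field, $g\in K[t]$ a squarefree monic
polynomial and $C$ a neighbourhood of $Z=Z(g)$. Then
$$t^*:\cc F(\A^1_K-Z)/\cc F(\A^1_K)\to\cc F(C-Z)/\cc F(C)$$
is injective.
\end{thm}

\begin{thm}[Surjective excision on the relative line]\label{surj}
Let $S$ be affine and essentially smooth, $g\in\cc O(S)[t]$ a monic
polynomial and $C$ a neighbourhood of $Z=Z(g)$. After replacing $C$ by
a suitable affine open subset containing $Z$, the map
$$t^*:\cc F(\A^1_S-Z)/\cc F(\A^1_S)\to\cc F(C-Z)/\cc F(C)$$
is surjective.
\end{thm}

\begin{cor}[of Theorem~\ref{local}]\label{generic}
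For connected $X\in Sm/k$ the map $\cc F_{\nis}(X)\to\cc F(k(X))$ is
injective. In particular, $\cc F_{\nis}=0$ if $\cc F$ vanishes on all
function fields.
\end{cor}

\begin{proof}
Represent an element of the kernel by sections $a_j\in\cc F(X_j)$ on a
Nisnevich covering by connected schemes. Since $\cc F$ and
$\cc F_{\nis}$ agree on fields, $a_j$ vanishes at the generic point of
$X_j$, hence on a non-empty open subset. By Theorem~\ref{local} all
germs of $a_j$ are zero.
\end{proof}

We use the following properties of a henselian local scheme $U$
\cite[Tag~04GE]{St}. A finite $U$-scheme is a disjoint union of
henselian local schemes. In an affine quasi-finite $U$-scheme, the
local scheme at a point of the closed fibre is open, closed and finite
over $U$. A section of an \'etale $U$-scheme over the closed point
extends uniquely to $U$.

\begin{lem}\label{nbhd}
Let $S$ be henselian local and $Z=Z(g)\subset\A^1_S$ with $g$ monic.
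For every Nisnevich covering $X'\to\A^1_S$ there is a neighbourhood
$C\to\A^1_S$ of $Z$ which factors through $X'$.
\end{lem}

\begin{proof}
Each connected component $Z_j$ of $Z$ is henselian local, so it lifts
to $X'$. The lift is open in the preimage of $Z$. Let $C_j\subset X'$
be an affine open subset which contains the closed point of the lift
and misses the rest of that preimage. Then $C_j$ contains the whole
lift, and we take $C=\bigsqcup C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaf}]
Let $X\in Sm/k$ be connected and let $a\in\cc F_{\nis}(\A^1\times X)$
vanish on $0\times X$. We must show that $a=0$. As $X$ is a retract of
$X\times\A^1$, we may assume that $K=k(X)$ is infinite.

For some squarefree monic $g\in K[t]$, with $Z=Z(g)$, the restriction
of $a$ to $\A^1_K-Z$ comes from an element $b\in\cc F(\A^1_K-Z)$. By
Lemma~\ref{nbhd} there is a neighbourhood $C$ of $Z$ on which $a$ comes
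from an element $c\in\cc F(C)$. The elements $t^*b$ and $c$ agree at
the generic points of $C$. After deleting finitely many closed points
of $C-Z$, they agree in $\cc F(C-Z)$. By Theorem~\ref{inj}, $b$ comes
from $\cc F(\A^1_K)=\cc F(K)$.

Hence there are a non-empty open $X^\circ\subset X$ and
$b_0\in\cc F_{\nis}(X^\circ)$ whose pull-back to $\A^1\times X^\circ$
agrees with $a$ at the generic point. By Corollary~\ref{generic} they
agree on all of $\A^1\times X^\circ$. Restriction to $0\times X^\circ$
gives $b_0=0$. So $a$ is generically zero, and $a=0$ by the same
corollary.
\end{proof}

\section{Notation and conventions}\label{s:notation}

A \emph{framed correspondence} $\alpha\in Fr_n(X,Y)$ is given by a
closed subset of $\A^n_X$ which is finite over $X$ (the
\emph{support}), an \'etale neighbourhood $\rho:V\to\A^n_X$ of the
support, functions $\phi=(\phi_1,\dots,\phi_n)$ on $V$ whose set of
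common zeros is the support, and a morphism $\pi:V\to Y$. Refining the
neighbourhood does not change $\alpha$. The composite with
$(V',\rho',\phi',\pi')\in Fr_m(Y,W)$ has neighbourhood $V\times_YV'$,
framing $(\phi,\phi')$ and target map $\pi'$. Morphisms of schemes are
correspondences of level zero, and precomposition with them is base
change.

The suspension $\sigma\in Fr_1(X,X)$ has $V=\A^1_X$, the coordinate as
framing, and the projection as target map. It commutes with morphisms
of schemes. So for quasi-stable $\cc F$ the maps $\sigma^*$ form an
automorphism of the underlying presheaf on $Sm/k$.

To specify a correspondence it is enough to give $(V,\rho,\phi,\pi)$
such that $\rho$ is \'etale and embeds $Z(\phi)$ as a closed subscheme
finite over $X$. Indeed, $Z(\phi)$ is then open in
$\rho^{-1}\rho(Z(\phi))$, and we delete the rest of this preimage from
$V$.

We say that $\alpha$ \emph{lands in} an open subset $Y^\circ\subset Y$
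if $\pi$ maps the support into $Y^\circ$. Shrinking $V$ then turns
$\alpha$ into an element of $Fr_n(X,Y^\circ)$. We write
$\alpha\sim\beta$ if $\alpha-\beta=H|_{0\times X}-H|_{1\times X}$ for
some $H\in\ZF_n(\A^1\times X,Y)$. In that case $\alpha^*=\beta^*$ on
every $\A^1$-invariant $\ZF_*$-presheaf.

\begin{lem}\label{radditive}
Let $\cc F$ be a framed presheaf of abelian groups which is radditive,
that is, takes finite disjoint unions to products. Then $\cc F$ is a
$\ZF_*$-presheaf.
\end{lem}

\begin{proof}
A correspondence with empty support factors through $\emptyset$, so it
acts by zero. Let $p_1,p_2\in Fr_0(Y\sqcup Y,Y)$ be the identity on one
copy of $Y$ and empty on the other. By radditivity the fold map
$\nabla$ satisfies $\nabla^*=p_1^*+p_2^*$. A decomposition of the
support of $\alpha\in Fr_n(X,Y)$ into two disjoint closed parts defines
$\alpha'\in Fr_n(X,Y\sqcup Y)$ such that $\alpha=\nabla\circ\alpha'$
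and the two parts of $\alpha$ are $\alpha_j=p_j\circ\alpha'$. Hence
$\alpha^*=\alpha_1^*+\alpha_2^*$.
\end{proof}

\begin{constr}\label{bracket}
Let $C$ be a curve over $S$. Fix functions $\xi=(\xi_1,\dots,\xi_N)$
such that $(t,\xi):C\to\A^{N+1}_S$ is a closed embedding. For
$C=\A^1_S$ take $N=0$. Let $T$ be an affine essentially smooth scheme
over $S$ and put $C_T=T\times_SC$. Suppose that $f\in\cc O(C_T)$ and
that $Z(f)$ is finite over $T$. Define $\fr f\in Fr_{N+1}(T,C)$ by
$$V=C_T\times\A^N,\qquad\rho(c,w)=(t(c),\ \xi(c)+w),\qquad
\phi(c,w)=(f(c),\ w),$$
with $\pi$ the projection to $C$. The support is a copy of $Z(f)$. For
an open and closed subset $G\subset Z(f)$, we denote by $\fr f_G$ the
part of $\fr f$ supported on $G$. The construction commutes with base
change in $T$.
\end{constr}

\section{Two homotopies}

\begin{lem}\label{section}
In Construction~\ref{bracket}, let $s:T\to C$ be an $S$-morphism. Let
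$\Gamma\subset C_T$ be its graph, $I$ the ideal of $\Gamma$, and
$\delta=t-t\circ s\in\cc O(C_T)$. Suppose that
$f\equiv\delta\pmod{I^2}$. Then $Z(f)=\Gamma\sqcup G$ for a closed
subscheme $G$, and
$$\fr f\sim\sigma^{N+1}\circ s+\fr f_G.$$
If $\fr f$ lands in an open subset $C^\circ\subset C$, this relation
holds with target $C^\circ$.
\end{lem}

\begin{proof}
The scheme $Z(\delta)$ is \'etale over $T$, so the section $\Gamma$ is
open and closed in it. Hence there is an open set $D\supset\Gamma$ on
which $I=(\delta)$ and $f=u\delta$, where $u$ is a unit equal to $1$ on
$\Gamma$. This gives the decomposition of $Z(f)$. It remains to show
that $\fr f_\Gamma\sim\sigma^{N+1}\circ s$.

The scheme
$$\widetilde D=\{(\lambda,v,c)\in\A^1\times\A^1\times D\mid
\delta(c)=\lambda v\}$$
is \'etale over $\A^1\times\A^1\times T$, being a base change of
$\delta:D\to\A^1_T$. Define a correspondence from $\A^1\times T$ to
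$C$, with parameter $\lambda$, by
$$V=\widetilde D\times\A^N,\qquad
\rho=(v+\lambda\cdot(t\circ s),\ \lambda\xi(c)+w),\qquad
\phi=(u(c)v,\ w),$$
and the projection to $C$. The equations $v=w=0$ force $c\in\Gamma$.
Thus $Z(\phi)$ is a section over $\A^1\times T$, and its image in $C$
is $s(T)\subset C^\circ$. At $\lambda=1$ we have $v=\delta(c)$ and get
$\fr f_\Gamma$. At $\lambda=0$ we have $c\in\Gamma$ and
$\rho=\phi=(v,w)$, and we get
$s\circ\sigma^{N+1}=\sigma^{N+1}\circ s$.
\end{proof}

Both excision theorems will follow from the next statement. We regard
$C\times_SC$ as $C_T$, where $T=C$ is the first factor, and we write
$x=t\circ pr_1$ and $y=t\circ pr_2$.

\begin{prop}\label{diagonal}
Let $C$ be a neighbourhood of $Z=Z(g)\subset\A^1_S$, and let
$f_\lambda\in\cc O(C\times_SC)[\lambda]$ satisfy the following
conditions:
\begin{itemize}
\item[(a)] $Z(f_\lambda)$ is finite over $\A^1\times C$;
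\item[(b)] $f_\lambda-(y-x)$ vanishes at all points of
$\A^1\times C\times_SZ$;
\item[(c)] $f_1\equiv y-x$ modulo the square of the ideal of the
diagonal $\Delta$.
\end{itemize}
Then $\fr{f_0}$ restricts to a correspondence $\alpha$ from $C-Z$ to
$C-Z$. For every $\A^1$-invariant $\ZF_*$-presheaf $\cc F$ and every
$b\in\cc F(C-Z)$ one has
$$\alpha^*b=(\sigma^*)^{N+1}b\quad\text{in }\cc F(C-Z)/\cc F(C).$$
\end{prop}

\begin{proof}
Since $t^{-1}(Z)\cong Z$, the zeros of $y-x$ on $C\times_SZ$ form the
diagonal copy $\Delta(Z)$ of $Z$. So (b) gives an equality of sets
\begin{equation}\label{meets}
Z(f_\lambda)\cap(\A^1\times C\times_SZ)=\A^1\times\Delta(Z).
\end{equation}
Therefore the restriction of $\fr{f_\lambda}$ to $\A^1\times(C-Z)$
lands in $C-Z$. By (c) and Lemma~\ref{section},
$Z(f_1)=\Delta\sqcup G$. By~\eqref{meets}, $G$ misses $C\times_SZ$, so
$\gamma=\fr{f_1}_G$ is a correspondence from the whole of $C$ to $C-Z$.
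Now Lemma~\ref{section} with $T=C^\circ=C-Z$ gives
$$\alpha\sim\fr{f_1}|_{C-Z}\sim\sigma^{N+1}+\gamma|_{C-Z}$$
as correspondences from $C-Z$ to itself. Since $\gamma^*b\in\cc F(C)$,
the assertion follows.
\end{proof}

\section{Finite functions on relative curves}

The two lemmas of this section supply functions with finite zero
schemes. They take the place of the elementary fibrations
of~\cite{GP1}.

\begin{lem}\label{finite}
Let $C$ be a curve over $S$, and let $e\in\cc O(C)$ be such that
$Z=Z(e)$ is finite over $S$. Then there are an affine open subset
$C'\subset C$ containing $Z$ and a finite $S$-morphism
$h:C'\to\A^1_S$ whose set of zeros is $Z$.
\end{lem}

\begin{proof}
Let $\overline C$ be any projective $S$-scheme containing $C$ as an
open subscheme, and let $J$ be the ideal sheaf of $\overline C-C$. The
scheme $Z$ is closed in $\overline C$ because it is finite over $S$. It
is nowhere dense in the reduced scheme $C$, so it is an effective
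Cartier divisor on $\overline C$. Multiplication by $e^n$ near $Z$
gives exact sequences
$$0\to J((n-1)Z)\to J(nZ)\to\cc O_Z\to0.$$
As $Z$ is affine, the maps
$H^1(\overline C,J((n-1)Z))\to H^1(\overline C,J(nZ))$ are surjective.
As $H^1(\overline C,J)$ is a noetherian $\cc O(S)$-module, they are
bijective for large $n$. For such an $n\geq1$, the element
$1\in\cc O(Z)$ lifts to a section $s_\infty$ of
$J(nZ)\subset\cc O(nZ)$.

The section $s_\infty$ vanishes on $\overline C-C$ and has no common
zero with the canonical section $s_0$ of $\cc O(nZ)$. Consider the
proper morphism $[s_0:s_\infty]:\overline C\to\bb P^1_S$. The preimage
of $\A^1_S$ is $C'=\{s_\infty\neq0\}$, and $Z\subset C'\subset C$. The
morphism $h=s_0/s_\infty:C'\to\A^1_S$ is proper with quasi-affine
fibres, hence finite. In particular $C'$ is affine.
\end{proof}

\begin{lem}\label{large}
Let $h:C\to\A^1_S$ be finite, $T$ an affine $S$-scheme and
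$u\in\cc O(C_T)$. Then $Z(u+p(h))$ is finite over $T$ for every monic
polynomial $p$ over $\cc O(T)$ of sufficiently large degree.
\end{lem}

\begin{proof}
Choose an equation $u^r+a_1(h)u^{r-1}+\dots+a_r(h)=0$, where the $a_j$
are polynomials over $\cc O(T)$. Let $\deg p$ be positive and larger
than every $\deg a_j$. On $Z(u+p(h))$ the function $h$ is a root of
$(-p)^r+a_1(-p)^{r-1}+\dots+a_r$, which has leading coefficient $\pm1$.
So $h$ is integral over $\cc O(T)$ on this scheme, whose coordinate
ring is finite over $\cc O(T)[h]$.
\end{proof}

\section{Injectivity for henselian local schemes}\label{s:local}

In this section we prove Theorem~\ref{local}. We use the following form
of Noether normalization, which holds over every field.

\begin{lem}[{Quillen \cite[\S7, Lemma~5.12]{Q1}}]\label{quillen}
Let $X$ be a connected smooth affine $k$-scheme of dimension $n\geq1$,
let $x\in X$, and let $e\in\cc O(X)$ be non-zero. Then there is a
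morphism $X\to\A^{n-1}_k$ which is smooth at $x$ and whose restriction
to $Z(e)$ is finite.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{local}]
We may assume that $X$ is affine of dimension $n\geq1$ and that $a$
vanishes on $X-Z(e)$ for some $e\neq0$. Apply Lemma~\ref{quillen} and
put $B=\A^{n-1}_k$. After shrinking $X$ to a smaller affine
neighbourhood of $x$, there is an \'etale $B$-morphism $t:X\to\A^1_B$,
and $Z(e)$ is quasi-finite over $B$.

Put $U=X^h_x$. Then $C=U\times_BX$ is a curve over $U$, and the
canonical map $U\to X$ defines a section $s:U\to C$. Put
$\delta=t-t\circ s$. The scheme $Z(e\delta)\subset C$ is quasi-finite
over $U$. Its local scheme $Z$ at $s(x)$ is therefore open and closed
in it, and finite over $U$. Shrinking $C$ around $s(x)$, we may assume
that $Z(e\delta)=Z$. Then $Z(\delta)$ is local and contains $s(U)$ as
an open and closed subscheme, so $Z(\delta)=s(U)$. By
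Lemma~\ref{finite} we may also assume that there is a finite morphism
$h:C\to\A^1_U$ whose set of zeros is $Z$.

By Lemma~\ref{large}, for large $M\geq2$ the function
$$f_\lambda=(1-\lambda)\delta+\lambda+h^M$$
defines a homotopy $\fr{f_0}\sim\fr{f_1}$. As sets,
$Z(f_1)\cap Z=\emptyset$ and $Z(f_0)\cap Z=s(U)$. Since $U$ is reduced,
$h$ lies in the ideal of $s(U)$, so Lemma~\ref{section} applies to
$f_0$. It gives $Z(f_0)=s(U)\sqcup G$ and
$$\sigma^{N+1}\circ s\sim\fr{f_1}-\fr{f_0}_G.$$
Both correspondences on the right land in $C-Z$, where the pull-back of
$a$ vanishes. Hence $(\sigma^*)^{N+1}(a|_U)=0$, and $a|_U=0$ by
quasi-stability.
\end{proof}

\section{The injective part of excision on the affine line}\label{s:inj}

In this section we prove Theorem~\ref{inj}. The point is to find a
plane curve which resembles the diagonal over $Z$ and lifts to $C$.

\begin{lem}\label{plane}
Under the hypotheses of Theorem~\ref{inj}, assume that
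$Z\neq\emptyset$. Then there is a polynomial $f\in K[x,y]$ such that
\begin{itemize}
\item[(i)] $f\equiv y-x\pmod{g(y)}$;
\item[(ii)] as a polynomial in $y$, $f$ has degree $m\geq\deg g+2$ and
leading coefficient $\kappa\in K^\times$;
\item[(iii)] the projection $y:Z(f)\to\A^1_K$ factors through
$t:C\to\A^1_K$.
\end{itemize}
\end{lem}

\begin{proof}
We are free to shrink $C$ around $Z$. By Lemma~\ref{finite} we may
assume that there is a finite morphism $h:C\to\A^1_K$ vanishing on $Z$.
We discard the components of $C$ which miss $Z$. The image of the
finite morphism $(t,h):C\to\A^2_K$ is a reduced curve $Y=Z(P)$ with
$P\in K[y,w]$. As $t$ is \'etale, $P$ has no non-constant factor in
$K[y]$.

The map $K[y]\to\cc O(C)/(g)$ is surjective. By Nakayama's lemma, the
support of the finite $\cc O(Y)$-module $\cc O(C)/\cc O(Y)$ misses
$\{g(y)=0\}$. Every component of $Y$ meets $\{g(y)=0\}$, so this
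support is a finite set. Thus $C\to Y$ is an isomorphism over
$\{d(y)\neq0\}$ for some monic $d\in K[y]$ prime to $g$.

In particular $K[y,w]/(g,P)\cong\cc O(C)/(g)=K[y]/(g)$. This ring is
reduced, so $w$, which corresponds to $h$, maps to zero in it. Hence
$$P\equiv u(y)\,w\pmod{g(y)}$$
with $u$ invertible modulo $g$. Since $K$ is infinite and $P$ is
non-zero modulo each irreducible factor of $d$, there is $c_0\in K$
such that $P(y,c_0)$ is prime to $d$. Choose $\omega\in K[x,y]$ with
$$\omega\equiv u(y)^{-1}(y-x)\pmod{g(y)},\qquad
\omega\equiv c_0\pmod{d(y)}.$$
Adding a large power of $g(y)d(y)$, we make $\omega$ monic in $y$ of
arbitrarily large degree. Put
$$f=P(y,\omega(x,y)).$$
Then (i) holds. When the degree of $\omega$ is large, the leading term
of $f$ comes from the highest power of $w$ in $P$, which gives (ii).
Finally, $f\equiv P(y,c_0)\pmod{d(y)}$, so $d(y)$ is invertible on
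$Z(f)$. Thus $(y,\omega)$ maps $Z(f)$ to the part of $Y$ over which
$C\to Y$ is an isomorphism. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
We may assume that $Z\neq\emptyset$. Take $f$ from Lemma~\ref{plane}
and put
$$f_1=y-x+\kappa\,y^{m-\deg g-2}\,g(y)\,(y-x)^2,\qquad
f_\lambda=(1-\lambda)f+\lambda f_1.$$
The leading coefficient of $f_\lambda$ in $y$ is $\kappa$. So
$f_\lambda$ satisfies conditions (a)--(c) of Proposition~\ref{diagonal}
for the trivial neighbourhood $\A^1_K$ of $Z$. Let $\alpha$ be the
resulting restriction of $\fr f\in Fr_1(\A^1_K,\A^1_K)$ to $\A^1_K-Z$.

By (iii), the support $Z(f)$ lifts along the \'etale map
$\id\times t:\A^1_K\times_KC\to\A^2_K$. Refining the neighbourhood of
the support by this map, we get $\fr f=t\circ r$ with
$r\in Fr_1(\A^1_K,C)$. The restriction of $r$ to $\A^1_K-Z$ lands in
$C-Z$.

Now let $b\in\cc F(\A^1_K-Z)$ be such that $t^*b$ extends to
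$c\in\cc F(C)$. Then $\alpha^*b$ extends to $r^*c\in\cc F(\A^1_K)$. By
Proposition~\ref{diagonal}, $\sigma^*b$ extends to $\A^1_K$. By
quasi-stability, so does $b$.
\end{proof}

\section{The surjective part of excision on the relative affine line}
\label{s:surj}

\begin{proof}[Proof of Theorem~\ref{surj}]
By Lemma~\ref{finite} we may shrink $C$ so that there is a finite
morphism $h:C\to\A^1_S$ whose set of zeros is $Z$. On $C\times_SC$
write $h_j=h\circ pr_j$ and put
\begin{equation}\label{formula}
f_\lambda=y-x+h_2^M\,(h_2-\lambda h_1)^2.
\end{equation}
For large $M\geq1$ this function satisfies the conditions of
Proposition~\ref{diagonal}. Indeed, (a) follows from
Lemma~\ref{large}, (b) holds because $h$ vanishes on $Z$, and (c) holds
because $h_2-h_1$ vanishes on the diagonal.

The function $f_0=y-x+h_2^{M+2}$ depends on the first factor only
through $x$. It is therefore the pull-back along $t\times\id$ of a
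function $f$ on $\A^1_S\times_SC$, given by the same formula. Taking
$M$ large enough for Lemma~\ref{large} to apply to $f$ as well, we get
$$l=\fr f\in Fr_{N+1}(\A^1_S,C)\qquad\text{with}\qquad
\fr{f_0}=l\circ t.$$
At a zero of $f$ on $\A^1_S\times_SZ$ we have $x=y$, hence $g(x)=0$. So
$l$ restricts to a correspondence from $\A^1_S-Z$ to $C-Z$. For
$b\in\cc F(C-Z)$, Proposition~\ref{diagonal} now gives
$$t^*(l^*b)=(\sigma^*)^{N+1}b\quad\text{in }\cc F(C-Z)/\cc F(C).$$
Since $\sigma^*$ is bijective, $t^*$ is surjective.
\end{proof}

\section{Framed transfers on Nisnevich cohomology}\label{s:godement}

The aim of this section is the following result, which does not involve
homotopy invariance.

\begin{prop}\label{godement}
Let $\cc F$ be a quasi-stable $\ZF_*$-presheaf. There is a complex
$\cc F\to\cc E^0\to\cc E^1\to\cdots$ of quasi-stable $\ZF_*$-presheaves
such that $\cc E^\bullet$ is a resolution of $\cc F_{\nis}$ by
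Nisnevich sheaves with no higher cohomology on any $X\in Sm/k$.
Consequently
$$X\mapsto H^i_{\nis}(X,\cc F_{\nis})=H^i(\cc E^\bullet(X))$$
is a quasi-stable $\ZF_*$-presheaf for every $i\geq0$.
\end{prop}

\begin{proof}
For a $\ZF_*$-presheaf $\cc P$ put
$E\cc P(X)=\prod_{x\in X}\cc P(X^h_x)$.

\emph{Transfers.} Let $U$ be henselian local and let
$\alpha\in Fr_n(U,Y)$ have non-empty connected support. The support is
then henselian local. Let $y\in Y$ be the image of its closed point.
For every Nisnevich neighbourhood $(Y',y')$ of $y$, the support has a
unique lift to $Y'$ sending the closed point to $y'$. Replacing $V$ by
$V\times_YY'$, we lift $\alpha$ itself. Thus $\alpha$ factors through a
unique correspondence $\alpha^h:U\to Y^h_y$ which sends the closed
point of its support to the closed point. For $a\in E\cc P(Y)$ put
$$a(\alpha)=(\alpha^h)^*(a_y)\in\cc P(U),$$
and extend this linearly to $\ZF_*(U,Y)$. For $\beta\in\ZF_*(Y,W)$ and
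$a\in E\cc P(W)$, define $\beta^*a\in E\cc P(Y)$ by
$(\beta^*a)_y=a(\beta|_{Y^h_y})$.

Functoriality follows from the identity
$(\beta^*a)(\alpha)=a(\beta\circ\alpha)$. To check it, let $\alpha$ be
as above and $\beta\in Fr_m(Y,W)$. Write $\beta|_{Y^h_y}=\sum\beta_j$
with connected supports, and let $\beta_j^h:Y^h_y\to W^h_{w_j}$ be the
lifts. The support of $\beta_j^h\circ\alpha^h$ is finite over that of
$\alpha$, so its closed points lie over $y$. They therefore map to the
closed point of the support of $\beta_j$, and then to $w_j$. By the
uniqueness of lifts, applied to each component,
$$a(\beta\circ\alpha)=\sum_j(\beta^h_j\circ\alpha^h)^*(a_{w_j})
=(\alpha^h)^*\bigl((\beta^*a)_y\bigr)=(\beta^*a)(\alpha).$$
So $E\cc P$ is a $\ZF_*$-presheaf. By construction the germ map
$\cc P\to E\cc P$ respects transfers. The suspension acts on $E\cc P$
factor by factor, so $E\cc P$ is quasi-stable if $\cc P$ is.

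\emph{Acyclicity.} For $x\in X$ and a finite \'etale $k(x)$-scheme $Y$,
let $\Phi_x(Y)$ be the value of $\cc P$ on the finite \'etale
$X^h_x$-scheme with closed fibre $Y$. Then
$E\cc P(X')=\prod_{x\in X}\Phi_x(X'_x)$, functorially in the \'etale
$X$-scheme $X'$. If $X'\to X$ is a Nisnevich covering, each
$X'_x\to\Spec k(x)$ has a section. So the augmented \v Cech complex of
$E\cc P$ is a product of contractible complexes. Hence $E\cc P$ is a
sheaf whose higher \v Cech cohomology vanishes for all coverings. Such
a sheaf has no higher cohomology~\cite[Tag~03F9]{St}.

\emph{The resolution.} Put $\cc F^0=\cc F$, $\cc E^j=E\cc F^j$ and
$\cc F^{j+1}=\coker(\cc F^j\to\cc E^j)$, the cokernel being taken in
presheaves. Kernels and cokernels of morphisms of quasi-stable
$\ZF_*$-presheaves are quasi-stable. A section whose germs all vanish
is locally zero, so the sequences of sheaves
$0\to\cc F^j_{\nis}\to\cc E^j\to\cc F^{j+1}_{\nis}\to0$ are exact.
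Splicing them gives the resolution.
\end{proof}

\section{Homotopy invariance of higher cohomology}

In this section we complete the proof of Theorem~\ref{main}. By
Theorem~\ref{sheaf} and Proposition~\ref{godement} we may replace
$\cc F$ by $\cc F_{\nis}$. So let $\cc F$ be an $\A^1$-invariant
quasi-stable $\ZF_*$-presheaf which is a Nisnevich sheaf. Write
$$\cc H^i(X)=H^i_{\nis}(X,\cc F).$$
Each $\cc H^i$ is a quasi-stable $\ZF_*$-presheaf, and only its
$\A^1$-invariance remains to be proved.

\begin{prop}\label{affine}
Let $i\geq1$ and suppose that $\cc H^0,\dots,\cc H^{i-1}$ are
$\A^1$-invariant. Then $\cc H^i(\A^n_K)=0$ for all $n\geq0$ and all
function fields $K$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because a field has no
higher Nisnevich cohomology. Let $n\geq1$ and $a\in\cc H^i(\A^n_K)$.
For the same reason $a$ vanishes at the generic point, hence outside
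$Z(g)$ for some non-zero $g\in K[t_1,\dots,t_n]$. After a substitution
$t_j\mapsto t_j+t_n^{m_j}$ $(j<n)$ and a rescaling, we may assume that
$g$ is monic in $t_n$. Put $B=\A^{n-1}_K$ and let
$p:\A^n_K=\A^1_B\to B$ be the projection.

By hypothesis, $p_*\cc F=\cc F$ and $R^jp_*\cc F=0$ for $0<j<i$ on the
small Nisnevich site of $B$. The Leray spectral sequence gives an exact
sequence
$$\cc H^i(B)\to\cc H^i(\A^1_B)\to H^0_{\nis}(B,R^ip_*\cc F).$$
The first group is zero by induction. It therefore suffices to show
that $a$ vanishes on $\A^1_U$ for every henselization $U$ of $B$ at a
point.

Let $Z\subset\A^1_U$ be the zero scheme of $g$. The class $a$ vanishes
on $\A^1_U-Z$. It is Nisnevich locally trivial, so by Lemma~\ref{nbhd}
it also vanishes on a neighbourhood $C$ of $Z$. Shrink $C$ as in
Theorem~\ref{surj}, applied to the $\A^1$-invariant quasi-stable
presheaf $\cc H^{i-1}$. The schemes $\A^1_U-Z$ and $C$ form an
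elementary distinguished square over $\A^1_U$, and its Mayer--Vietoris
sequence~\cite[\S3.1]{MV} reads
\begin{multline*}
\cc H^{i-1}(\A^1_U-Z)\oplus\cc H^{i-1}(C)\to\cc H^{i-1}(C-Z)\\
\to\cc H^i(\A^1_U)\to\cc H^i(\A^1_U-Z)\oplus\cc H^i(C).
\end{multline*}
The first map is surjective by Theorem~\ref{surj}. So the last one is
injective, and $a$ vanishes on $\A^1_U$.
\end{proof}

Let $\Delta^\bullet$ be the standard cosimplicial scheme, with
$\Delta^n\cong\A^n_k$. For a bounded complex of presheaves $\cc L$, the
\emph{Suslin complex} $C_*\cc L$ is the total complex of
$\cc L(\Delta^\bullet\times-)$, with $\cc L^j(\Delta^n\times-)$ in
cohomological degree $j-n$. It contains $\cc L$ as the part with $n=0$.
If $\cc L$ is a complex of quasi-stable $\ZF_*$-presheaves, then so is
$C_*\cc L$, a correspondence $\alpha$ acting through
$\id_{\Delta^n}\times\alpha$.

\begin{lem}[{\cite[2.16--2.19]{MVW}}]\label{prism}
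The cohomology presheaves of $C_*\cc L$ are $\A^1$-invariant.
\end{lem}

Indeed, the prism decomposition of $\Delta^n\times\A^1$ gives a chain
homotopy between the two restrictions
$C_*\cc L(\A^1\times X)\to C_*\cc L(X)$ at $0$ and $1$. The reference
treats a single presheaf, but the homotopy is natural in the presheaf
and so passes to total complexes.

\begin{prop}\label{retract}
Let $i\geq1$ and suppose that $\cc H^j(\A^n_K)=0$ for $1\leq j\leq i$,
all $n\geq0$ and all function fields $K$. Then $\cc H^i$ is
$\A^1$-invariant.
\end{prop}

\begin{proof}
Truncate the resolution of Proposition~\ref{godement} by putting
$$\cc L=\bigl(\cc E^0\to\cdots\to\cc E^{i-1}\to
\Ker(\cc E^i\to\cc E^{i+1})\bigr),$$
and let $\cc Q=\cc L/\cc F$ be the quotient complex of presheaves. The
cohomology presheaves of $\cc Q$ are $\cc H^1,\dots,\cc H^i$. In
particular $\cc Q$ becomes acyclic after sheafification.

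The same is true of $C_*\cc Q$. Indeed, for a function field $K$ every
complex $\cc Q(\Delta^n_K)$ is acyclic by hypothesis, so $C_*\cc Q(K)$
is acyclic. The cohomology presheaves of $C_*\cc Q$ thus vanish on
function fields. They are quasi-stable $\ZF_*$-presheaves, and they are
$\A^1$-invariant by Lemma~\ref{prism}. By Corollary~\ref{generic} their
associated sheaves are zero.

Now compare the exact sequences
$$0\to\cc F\to\cc L\to\cc Q\to0\qquad\text{and}\qquad
0\to C_*\cc F\to C_*\cc L\to C_*\cc Q\to0.$$
The map $\cc F\to C_*\cc F$ is a quasi-isomorphism because $\cc F$ is
$\A^1$-invariant. It follows that $\cc L\to C_*\cc L$ is a
quasi-isomorphism of complexes of Nisnevich sheaves.

Let $\cc I^\bullet$ be an injective resolution of $\cc F$ in Nisnevich
sheaves on $Sm/k$, without transfers, and choose a map of resolutions
$\cc E^\bullet\to\cc I^\bullet$. Since the $\cc E^j$ have no higher
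cohomology, the composite $\cc L\to\cc E^\bullet\to\cc I^\bullet$
induces an isomorphism on the $i$-th cohomology presheaves. Since
$\cc I^\bullet$ is a bounded below complex of injectives, this
composite factors up to chain homotopy through the quasi-isomorphism
$\cc L\to C_*\cc L$. We obtain maps, natural in $X$,
$$\cc H^i(X)=H^i(\cc L(X))\to H^i(C_*\cc L(X))\to
H^i(\cc I^\bullet(X))=\cc H^i(X)$$
whose composite is an isomorphism. Thus $\cc H^i$ is a retract of the
presheaf $H^i(C_*\cc L)$. The latter is $\A^1$-invariant by
Lemma~\ref{prism}, and hence so is $\cc H^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The transfers and quasi-stability are given by
Proposition~\ref{godement}. The presheaf $\cc H^0$ is $\A^1$-invariant
by Theorem~\ref{sheaf}. Suppose that $\cc H^0,\dots,\cc H^{i-1}$ are
$\A^1$-invariant. By Proposition~\ref{affine}, the presheaves
$\cc H^1,\dots,\cc H^i$ vanish on all affine spaces over function
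fields. By Proposition~\ref{retract}, $\cc H^i$ is $\A^1$-invariant.
The theorem follows by induction on $i$.
\end{proof}

\end{document}
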